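\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Sync}{\mathsf{S}}
\newcommand{\Anch}{\mathsf{A}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\minocc}{\mathrm{minocc}}
\newcommand{\prank}{\mathsf{prefix\mbox{-}rank}}
\newcommand{\psel}{\mathsf{prefix\mbox{-}select}}
\newcommand{\pmin}{\mathsf{prefix\mbox{-}min}}
\newcommand{\hash}{\texttt{\#}}
\newcommand{\dol}{\texttt{\$}}

\title{A Short Proof of Sublinear-Time Lempel--Ziv (LZ77) Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

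\begin{document}
\maketitle

\begin{abstract}
  The Lempel--Ziv (LZ77) factorization cuts a text, from left to right, into
  longest possible phrases that have occurred before. Kempa and Kociumaka
  (FOCS 2024) proved that, for a packed text $T\in[0\dd\sigma)^n$, both its
  overlapping and its non-overlapping variant can be computed deterministically
  in $\bigO((n\log\sigma)/\sqrt{\log n})$ time and $\bigO(n/\log_\sigma n)$
  working space. Their algorithm indexes the leftmost occurrences of substrings.
  Most of its analysis concerns substrings that begin periodically, which are
  served by several dedicated data structures.

  We give a short proof of the same theorem that needs none of these structures.
  We enlarge a string synchronizing set by evenly spaced positions, counted from
  the right end of each gap, and by two further positions per long gap. The
  leftmost occurrence of every long substring, periodic or not, then follows from
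  a single prefix range minimum query. We also give a direct construction of a
  data structure for these queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Lempel--Ziv (LZ77) factorization~\cite{LZ76,LZ77} splits a text $T$ into
\emph{phrases}. Each phrase is the longest prefix of the remaining text that also
starts at an earlier position, or a single letter if that letter is new. In the
\emph{non-overlapping} variant, the earlier occurrence must end before the phrase
begins. The factorization is a basic step in data compression, compressed
indexing, and the detection of repetitions.

Both variants can be computed in $\bigO(n)$ time for a text of length $n$ over an
integer alphabet $[0\dd\sigma)$~\cite{CI08,CT11}. The input and the output,
however, fit in $\bigO(n/\log_\sigma n)$ machine words, so linear time is not a
lower bound. Kempa and Kociumaka~\cite{KK24} gave the first algorithm with
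worst-case running time $o(n)$ for small alphabets.

Their algorithm finds each phrase with an index that reports the leftmost
occurrence of a given substring. For substrings with a nonperiodic beginning, the
index is a concise reduction to what they call \emph{prefix range minimum
queries}. The other substrings are much harder to handle. They require
three-sided range minimum queries, offline range counting, dynamic one-sided
range minimum queries, parts of a compressed suffix tree, and a bitvector in
suffix-array order that is built by two sweeps~\cite[Sections~4.3--4.5
and~5.4]{KK24}. This raises a question:
\begin{center}
  \emph{Does sublinear-time LZ77 factorization need separate data structures for
  periodic substrings?}
\end{center}

\paragraph{Our Results}
We show that it does not, and we obtain a short proof of the main theorem
of~\cite{KK24} with the same bounds.

\begin{theorem}[LZ77 factorization, Section~\ref{sec:lz}]\label{th:main}
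  Given the packed representation of $T\in[0\dd\sigma)^n$, where
  $2\le\sigma\le n^{\bigO(1)}$, the overlapping and the non-overlapping LZ77
  factorization of $T$ can be constructed deterministically in
  $\bigO((n\log\sigma)/\sqrt{\log n})$ time and $\bigO(n/\log_\sigma n)$ working
  space.
\end{theorem}

Theorem~\ref{th:main} follows by binary search from an index for a four-letter
alphabet.

\begin{theorem}[Index for leftmost occurrences, Section~\ref{sec:index}]\label{th:index}
  Let $\epsilon>0$ be a constant, and let $T$ be a packed text of length $n$ over
  four letters whose last letter occurs nowhere else in $T$. In
  $\bigO(n/\sqrt{\log n})$ time and $\bigO(n/\log n)$ working space, we can
  construct a data structure that, given $j$ and $L\ge1$ with $j+L\le n+1$,
  returns the leftmost occurrence of $T[j\dd j+L)$ in
  $\bigO(\log^\epsilon n+\log L)$ time.
\end{theorem}

The proof is shorter than the original for two reasons.
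\begin{itemize}
\item One set of sampled positions serves all long substrings
  (Lemma~\ref{lm:anchor}). This replaces all of the periodic machinery listed
  above.
\item The data structure for prefix range minimum queries is built in one step
  (Theorem~\ref{th:prmq}). In~\cite[Sections~4.1 and~4.2]{KK24}, it is reached
  through a packed range minimum structure and four successive constructions.
\end{itemize}
We use no lemma of~\cite{KK24}. Apart from textbook tools, we rely on two earlier
results, both of which are also used there: string synchronizing
sets~\cite{KK19} and prefix rank and selection~\cite{KK23}. Neither concerns
leftmost occurrences. The further results of~\cite{KK24}, on explicitly given
patterns and on access to the longest previous factor arrays, are not needed for
Theorem~\ref{th:main}, and we do not reprove them.

\paragraph{Related Work}
The closest work is~\cite{KK24}, and we keep its outline. The search for phrases
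through leftmost occurrences, the notion of prefix range minimum queries, and the
reduction to these queries in the nonperiodic case all come from that paper. So
does the use of ranks within blocks to shorten the values. Processing
$\Theta(\sqrt{\log n})$ levels at a time is the technique behind fast wavelet tree
construction~\cite{BGKS15,MNV16}. Sampling the first two occurrences of the Lyndon
root in a periodic fragment is an idea from algorithms for the longest common
substring~\cite{BGKK20,CKPR21}, and our rule for comparing periodic suffixes is
that of~\cite{KK19}. What we have not seen before is the filling of each gap from
its right end, and the resulting uniform index.

Ellert~\cite{Ell23} computes a 3-approximation of LZ77 in $\bigO(n/\log_\sigma n)$
time, and the exact factorization with $z$ phrases in
$\bigO(n/\log_\sigma n+z\log^{3+\epsilon}z)$ time; see~\cite{EN26} for an
implementation. He tabulates short patterns, as we do. He also uses evenly spaced
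samples, but they lie at fixed text positions, so a query has to try every offset.
Kempa and Kociumaka~\cite{KK25} reduce LZ77 to the binary alphabet and show that a
faster algorithm would speed up dictionary matching. A simpler alphabet reduction
suffices for our purposes.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} states the results that we cite, and
Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:tools} treats
prefix range minimum queries. Section~\ref{sec:index} proves
Theorem~\ref{th:index}, and Section~\ref{sec:lz} proves Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Definitions}
We write $[i\dd j]$, $[i\dd j)$, and $(i\dd j]$ for integer intervals, and
$T[i\dd j)=T[i]\cdots T[j-1]$. Logarithms are binary unless a base is shown. A
string $P$ \emph{occurs at} $i$ if $T[i\dd i+|P|)=P$, and $\minocc(P)$ is the
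smallest such $i$. An integer $p\ge1$ is a \emph{period} of $P$ if $P[i]=P[i+p]$
for all $i\in[1\dd|P|-p]$, and $\per(P)$ is the shortest period. By the
periodicity lemma~\cite{FW65}, a string of length at least $p+q$ with periods $p$
and $q$ has period $\gcd(p,q)$.

\paragraph{Lempel--Ziv Compression}
Suppose that $T[1\dd j)$ has been factorized. Call $L\in[1\dd n-j+1]$
\emph{feasible} if $\minocc(T[j\dd j+L))$ is smaller than $j$ (overlapping
variant) or at most $j-L$ (non-overlapping variant). The next phrase is
$T[j\dd j+L)$ for the largest feasible $L$, and it is encoded by $L$ and the
position of its leftmost occurrence. If no length is feasible, the next phrase is
the letter $T[j]$.

\paragraph{String Synchronizing Sets}
Fix $\tau\in[1\dd\lfloor n/2\rfloor]$. The \emph{window} at
$i\in[1\dd n-3\tau+2]$ is $T[i\dd i+3\tau-1)$. We call $i$ \emph{periodic} if its
window has a period of at most $\tau/3$.

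\begin{definition}[\cite{KK19}]\label{def:sss}
  A set $\Sync\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} if it has
  two properties.
  \begin{itemize}
  \item \emph{Consistency:} for $i,j\in[1\dd n-2\tau+1]$ with
    $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, we have $i\in\Sync$ if and only if
    $j\in\Sync$.
  \item \emph{Density:} a position $i\in[1\dd n-3\tau+2]$ is periodic if and only
    if $\Sync\cap[i\dd i+\tau)=\emptyset$.
  \end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorems~8.11, 4.3, and~5.4]{KK19}}]\label{th:sss}
  Let $T\in[0\dd\sigma)^n$ be packed, and let $1\le\tau\le\frac16\log_\sigma n$.
  In $\bigO(n/\tau)$ time, one can deterministically construct a
  $\tau$-synchronizing set $\Sync$ of size $\bigO(n/\tau)$, sort the suffixes
  starting in $\Sync$, and build a data structure that returns the length of the
  longest common prefix of any two suffixes of $T$ in $\bigO(1)$ time.
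\end{theorem}

\paragraph{Prefix Rank and Selection Queries}
Let $W[1\dd m]$ be a sequence of binary strings, and consider the indices $i$ for
which $X$ is a prefix of $W[i]$. The query $\prank(j,X)$ counts those that are at
most $j$, and $\psel(r,X)$ returns the $r$th smallest of them.

\begin{theorem}[{\cite[Theorem~2.2]{KK23}, binary case}]\label{th:prs}
  Let $\epsilon>0$ be a constant, and let $W$ consist of $m$ packed binary strings
  of length $\ell$, where $1\le\ell\le\log m$. A data structure that answers both
  queries in $\bigO(\log^\epsilon m)$ time can be constructed deterministically in
  $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$ working space.
\end{theorem}

\paragraph{Range Minima and Level Ancestors}
A \emph{range minimum query} (RMQ) asks for the position of the minimum in a range
of an array. We use three standard facts.
\begin{enumerate}
\item[(F1)] An array of $m$ integers can be turned in $\bigO(m)$ time into an
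  $\bigO(m)$-bit structure that answers RMQs in $\bigO(1)$ time without reading
  the array~\cite{FH11}.
\item[(F2)] An array of at most $k$ distinct integers has a $2k$-bit
  \emph{shape}, the code of its Cartesian tree. The shape depends only on the
  relative order of the entries, is computable in $\bigO(k)$ time, and determines
  the answer to every RMQ; see, e.g.,~\cite{FH11}.
\item[(F3)] After linear-time preprocessing of a rooted tree, the ancestor of a
  given node at a given depth can be found in $\bigO(1)$ time~\cite{BF04}.
\end{enumerate}

\paragraph{Model of Computation}
We work in the word RAM with $w\ge\log n$ and measure space in words. A
\emph{packed} string uses $\lceil\log\sigma\rceil$ bits per letter, so any fragment
of $\bigO(\log n)$ bits can be read or written in $\bigO(1)$ time. A function that
has at most $\frac34\log n+\bigO(\log\log n)$ input bits and can be evaluated in
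polylogarithmic time can be tabulated in $o(n/\log n)$ time. We use such lookup
tables freely. We assume that input sizes exceed a suitable constant. All
algorithms below are deterministic.

\section{Technical Overview}\label{sec:overview}

Let $\tau=\Theta(\log n)$. Patterns shorter than a window are tabulated. For a
longer pattern $P$, suppose that we have a set of $\bigO(n/\tau)$ positions, called
\emph{anchors}, and an offset $\delta<\tau$ for which $\minocc(P)+\delta$ is an
anchor. It then suffices to find the smallest anchor that is followed by
$P(\delta\dd|P|]$ and preceded by $P[1\dd\delta]$. If the anchors are sorted by
their suffixes, the first condition selects a range. The second prescribes a
prefix of the $\tau$ letters before the anchor, read backwards. This is a prefix
range minimum query.

A synchronizing set supplies such an offset only when $P$ has a nonperiodic
beginning. Consider instead $P=\texttt{a}^r\texttt{b}$ with $r$ much larger than
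$\tau$. The first synchronizing position in an occurrence of $P$ is far from the
start, but its distance from the start is the same in all occurrences. We
therefore place an anchor at every $\tau$th position, walking \emph{left} from
each synchronizing position until we meet the previous one. One of these anchors
falls among the first $\tau$ letters of $P$, at the same offset in every
occurrence. The only patterns missed are those that are periodic throughout. The
leftmost occurrence of such a pattern starts within the first period of a periodic
region, and two more anchors per region catch it.

For the queries themselves, let $m$ be the number of anchors and
$k=\Theta(\sqrt{\log m})$. We need RMQs on lists of total length $\bigO(mk^2)$,
one list per prefix, and we have $\bigO(mk)$ time. We cut the lists into chunks of
$k$ entries and spend constant amortized time on each. This is possible because,
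once values are replaced by ranks within blocks of size $4^k$, a chunk fits in one
word.

\section{Auxiliary Tool: Prefix Range Minimum Queries}\label{sec:tools}

\begin{definition}[Prefix range minimum query, after~\cite{KK24}]
  For an integer array $V[1\dd m]$, a sequence $W[1\dd m]$ of binary strings,
  indices $b,e\in[0\dd m]$, and a binary string $X$, let
  \[
    \pmin(b,e,X)=\min\{V[i]: i\in(b\dd e]\text{ and $X$ is a prefix of }W[i]\},
  \]
  where $\min\emptyset=\infty$.
\end{definition}

\begin{theorem}\label{th:prmq}
  Let $\epsilon>0$ be a constant. Let $V$ consist of $m$ distinct integers in
  $[1\dd m^2]$, and let $W$ consist of $m$ packed binary strings of length $\ell$,
  where $1\le\ell\le\frac12\log m$. In $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$
  working space, we can construct a data structure that answers prefix range
  minimum queries in $\bigO(\log^\epsilon m)$ time.
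\end{theorem}
\begin{proof}
  Let $k=\lfloor\frac13\sqrt{\log m}\rfloor$. For a binary string $X$ with
  $|X|\le\ell$, let $V_X$ be the subsequence of $V$ formed by the entries $V[i]$
  for which $X$ is a prefix of $W[i]$. Cut each list $V_X$ into \emph{chunks} of
  $k$ consecutive entries, of which the last may be shorter. For every multiple
  $d\in[0\dd\ell]$ of $k$, \emph{stage} $d$ consists of the lists $V_X$ with
  $d\le|X|<d+k$. There are $\bigO(k)$ stages and $\bigO(\sqrt m)$ lists. An entry
  of $V$ lies in at most $k$ lists of a stage, so a stage has $\bigO(m)$ chunks.

  \paragraph{Components}
  We store $V$ and the structure of Theorem~\ref{th:prs} for $W$. For each stage,
  we number its chunks list by list and store:
  \begin{enumerate}
  \item the shapes (F2) of the chunks, in a packed array;
  \item the structure (F1) for the array of chunk minima;
  \item the number of the first chunk of each list.
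  \end{enumerate}
  The first two items take $\bigO(mk)$ bits per stage, hence $\bigO(m\log m)$ bits
  in total. The third takes $\bigO(\sqrt m)$ words in total. Finally, a table of
  size $\bigO(4^kk^2)$ answers RMQs on shapes. The total size is $\bigO(m)$.

  \paragraph{Implementation of queries}
  We need the minimum of $V_X$ over $(\prank(b,X)\dd\prank(e,X)]$. If nonempty,
  this range consists of a sequence of whole chunks and at most two parts of
  chunks. Structure (F1) tells us which of the whole chunks has the smallest
  minimum. This leaves at most three ranges, each inside one chunk, and the shapes
  give the positions of their minima in $V_X$. For each such position $r$, we read
  $V[\psel(r,X)]$, and we return the smallest value read.

  \paragraph{Construction algorithm}
  It suffices to compute the shapes and minima of all chunks of one stage $d$ in
  $\bigO(m)$ time. We then build (F1), discard the minima, and reuse the working
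  space for the next stage. Below, $Y$ ranges over binary strings of length $d$,
  and $Z$ over binary strings with $|Z|<k$ and $d+|Z|\le\ell$.
  \begin{enumerate}
  \item Compute all lists $V_Y$ by counting sort, and cut each into \emph{blocks}
    of $4^k$ consecutive entries, of which the last may be shorter. Sort all
    blocks with a single radix sort of the pairs (block, value), and keep the
    sorted copies. The \emph{record} of an entry $V[i]$ consists of its rank
    within its block, in $2k$ bits, and the $k$ bits $W[i](d\dd d+k]$, padded with
    zeros. The sorted copy of a block converts a record back to its value in
    $\bigO(1)$ time. Since $k$ records take $3k^2\le\frac13\log m$ bits, functions
    of up to $k$ records can be tabulated in $o(m)$ time.

  \item For a block of $V_Y$ and a string $Z$, the corresponding \emph{piece} is
    the packed sequence of the records of those entries of the block that belong
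    to $V_{YZ}$, in their original order. There are at most
    \[
      \pi=2^k\bigl(m/4^k+2^d\bigr)\le m/2^k+2^k\sqrt m=\bigO(m/k)
    \]
    pieces, and they contain at most $mk$ records. The piece for the empty string
    is the whole block. The pieces for $Z\texttt{0}$ and $Z\texttt{1}$ arise from
    the piece for $Z$ by splitting its records according to one bit, and one table
    lookup splits $k$ records. Hence, all pieces are computed in
    $\bigO(\pi+mk/k)=\bigO(m)$ time.

  \item The list $V_{YZ}$ is represented by the concatenation of the pieces for
    $Z$ over the blocks of $V_Y$. Scan this concatenation chunk by chunk. If a
    chunk lies inside one piece, its ranks are ordered in the same way as its
    values. One lookup then gives its shape and its smallest rank, and hence its
    minimum, in $\bigO(1)$ time. Otherwise, convert its records to values one by
    one, and compute the shape and the minimum in $\bigO(k)$ time. A chunk of the
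    second kind contains the last record of some piece, so there are at most $\pi$
    of them. The scans therefore take $\bigO(m+\pi k)=\bigO(m)$ time. \qedhere
  \end{enumerate}
\end{proof}

\section{Index for Leftmost Occurrences}\label{sec:index}

In this section, $T$ is as in Theorem~\ref{th:index}. We denote its last letter by
$\hash$ and set $T[i]=\hash$ for $i\notin[1\dd n]$. Occurrences are always required
to lie within $T[1\dd n]$. Let $\tau=\lfloor\frac1{16}\log n\rfloor$, and let
$\Sync$ be the $\tau$-synchronizing set from Theorem~\ref{th:sss}.

\subsection{Preliminaries}

The last window ends with the unique letter $\hash$, so its position is not
periodic. By density, $\max\Sync\ge n-3\tau+2$. Cut $[1\dd\max\Sync]$ after each
element of $\Sync$, and call the resulting intervals \emph{gaps}. We denote the gap
containing $i$ by $[u(i)\dd s(i)]$, so $s(i)$ is the smallest element of $\Sync$
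that is at least $i$. By density, $i$ is periodic if and only if $s(i)-i\ge\tau$. A
gap $[u\dd s]$ is \emph{long} if $s-u\ge\tau$.

For a periodic position $i$, let $p(i)$ be the shortest period of its window. With
$p=p(i)$, the strings $T[i+t\dd i+t+p)$ for $t\in[0\dd p)$ are the rotations of
$T[i\dd i+p)$. They are distinct, since otherwise the window would have a shorter
period. Let $\rho(i)$ be the value of $t$ that gives the lexicographically smallest
rotation, known as the \emph{Lyndon root}. Both $p(i)$ and $\rho(i)$ depend only on
the window at $i$, so they can be tabulated.

\begin{lemma}[cf.\ {\cite[Fact~3.2]{KK19}}]\label{lm:gap}
  Let $[u\dd s]$ be a long gap, and let $p=p(u)$. Then $p(i)=p$ for all
  $i\in[u\dd s-\tau]$. The string $T[u\dd s+2\tau-1)$ has period $p$, and
  $T[s+2\tau-1]\ne T[s+2\tau-1-p]$.
\end{lemma}
\begin{proof}
  All positions in $[u\dd s-\tau]$ are periodic. The windows at two consecutive
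  such positions share $3\tau-2$ letters. By the periodicity lemma, the greatest
  common divisor of their shortest periods is a period of the shared part, and
  hence of both windows. So the two shortest periods are equal. These windows
  cover $T[u\dd s+2\tau-1)$, which thus has period $p$. The position $s-\tau+1$ is
  not periodic, so the last letter $T[s+2\tau-1]$ of its window breaks the period.
\end{proof}

\subsection{The Anchors}

\begin{definition}\label{def:anchors}
  The set $\Anch$ of \emph{anchors} contains, for every gap $[u\dd s]$:
  \begin{enumerate}
  \item[(a)] all positions of the gap that are congruent to $s$ modulo $\tau$;
  \item[(b)] if the gap is long, the positions $u+\rho(u)$ and $u+\rho(u)+p(u)$.
  \end{enumerate}
\end{definition}

The anchors of type (b) lie in their gap because $2p(u)<\tau$. A gap with $g$
positions has $\lceil g/\tau\rceil$ anchors of type (a). Hence, $m:=|\Anch|$
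satisfies $\max\Sync/\tau\le m\le n/\tau+3|\Sync|$, and so $m=\Theta(n/\log n)$.

The next lemma is the central step. It provides one offset that leads to an anchor
both from the leftmost occurrence of a pattern and from an occurrence that we know.

\begin{lemma}\label{lm:anchor}
  Let $P=T[j\dd j+L)$, where $L\ge3\tau-1$ and $j+L\le n+1$. Define
  \[
    (j',\delta)=
    \begin{cases}
      \bigl(j,\ (s(j)-j)\bmod\tau\bigr) & \text{if }s(j)+2\tau\le j+L,\\
      \bigl(u(j)+((j-u(j))\bmod p(j)),\ \rho(j)\bigr) & \text{otherwise.}
    \end{cases}
  \]
  This pair is well defined, $\delta\in[0\dd\tau)$, and $P$ occurs at $j'$.
  Moreover, both $j'+\delta$ and $\minocc(P)+\delta$ are anchors.
\end{lemma}
\begin{proof}
  We have $j\le n-3\tau+2\le\max\Sync$, so $j$ lies in a gap. Let $i$ be any
  occurrence of $P$.

  Suppose first that $s(j)+2\tau\le j+L$. For each $t\in[0\dd s(j)-j]$, the
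  fragments $T[i+t\dd i+t+2\tau)$ and $T[j+t\dd j+t+2\tau)$ are the same part of
  $P$. By consistency, $s(i)-i=s(j)-j$. Thus, $i+\delta$ lies in the gap of $i$ and
  is congruent to $s(i)$ modulo $\tau$, so it is an anchor of type (a). Taking
  $i=j$ and $i=\minocc(P)$ proves the claim.

  Suppose now that $s(j)+2\tau>j+L$. Then $s(j)-j>L-2\tau\ge\tau-1$, so $j$ is
  periodic and the pair is well defined. By Lemma~\ref{lm:gap}, all of $P$ has
  period $p:=p(j)$. The windows at $i$ and $j$ are equal, so $i$ is periodic and
  lies in a long gap $[u\dd s]$ with $p(u)=p$. The occurrence at $i$ cannot reach
  the position $s+2\tau-1$, at which the period breaks. It therefore lies inside
  $T[u\dd s+2\tau-1)$, and by periodicity $P$ also occurs at
  \[
    i^*=u+((i-u)\bmod p)\le i.
  \]
  The window at $i^*$ again equals the window at $j$, so $\rho(i^*)=\delta$. As
  $T[i^*\dd i^*+p)$ is a rotation of $T[u\dd u+p)$, the same Lyndon root starts at
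  $i^*+\delta$ and at $u+\rho(u)$. The rotations are distinct, so these two
  positions are congruent modulo $p$. Since $i^*+\delta\in[u\dd u+2p)$, it is an
  anchor of type (b). For $i=j$, we have $i^*=j'$. For $i=\minocc(P)$, minimality
  gives $i^*=i$.
\end{proof}

\subsection{The Data Structure}

Let $V[1\dd m]$ list the anchors $a$ in the lexicographic order of the suffixes
$T[a\dd n]$. For $a=V[x]$, let $W[x]$ be the string $T[a-1]\,T[a-2]\cdots T[a-\tau]$,
written with two bits per letter. Its length is $2\tau\le\frac12\log m$, and
$n\le m^2$, so Theorem~\ref{th:prmq} applies to $V$ and $W$.

\paragraph{Components}
The index consists of the packed text and four components.
\begin{enumerate}
\item A table of $\minocc(P)$ for all substrings $P$ shorter than $3\tau-1$.
\item Arrays that give, in $\bigO(1)$ time, the gap of a position and the index in
  $V$ of an anchor.
\item The compacted trie of the suffixes that start at anchors, preprocessed
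  by~(F3). Its $x$th leaf corresponds to $V[x]$. Each node stores its depth, its
  string depth, and the range of leaves below it.
\item The structure of Theorem~\ref{th:prmq} for $V$ and $W$.
\end{enumerate}

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:query}
  Given $j$ and $L$, the index returns $\minocc(P)$ for $P=T[j\dd j+L)$ in
  $\bigO(\log^\epsilon n+\log L)$ time.
\end{proposition}
\begin{proof}
  If $L<3\tau-1$, we use the table. Otherwise, we proceed in three steps.
  \begin{enumerate}
  \item Compute the pair $(j',\delta)$ of Lemma~\ref{lm:anchor} in $\bigO(1)$ time.
  \item The suffix at the anchor $j'+\delta$ begins with $P(\delta\dd L]$. Find the
    highest ancestor of its leaf that has string depth at least $L-\delta$. Edge
    labels are nonempty, so this node has depth at most $L$, and a binary search
    with (F3) finds it in $\bigO(\log L)$ time. Its range of leaves $(b\dd e]$
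    consists of exactly the indices $x$ for which $P(\delta\dd L]$ occurs at
    $V[x]$.
  \item Let $X$ be the reverse of $P[1\dd\delta]$, obtained by table lookup and
    written with two bits per letter. Return $\pmin(b,e,X)-\delta$.
  \end{enumerate}
  Only the last letter of $P$ can be $\hash$, and $\delta<L$. Hence, $X$ is a prefix
  of $W[x]$ if and only if $P[1\dd\delta]$ occurs at $V[x]-\delta$. It follows that
  $\pmin(b,e,X)$ is the smallest anchor $a$ such that $P$ occurs at $a-\delta$. By
  Lemma~\ref{lm:anchor}, this anchor is $\minocc(P)+\delta$.
\end{proof}

\subsection{Construction Algorithm}

\begin{proposition}\label{pr:construction}
  The index can be constructed in $\bigO(n/\sqrt{\log n})$ time and
  $\bigO(n/\log n)$ working space.
\end{proposition}
\begin{proof}
  Every step except the last takes $\bigO(n/\log n)$ time.

  \paragraph{Short patterns}
  Scan the fragments $T[i\dd i+6\tau)$ with $i\in[1\dd n]$ and
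  $i\equiv1\pmod{3\tau}$ from left to right. Skip a fragment if it equals an earlier
  one. Otherwise, update the table with all of its short substrings. At most
  $4^{6\tau}\le n^{3/4}$ fragments are not skipped. Every short occurrence lies in
  one of the fragments, and a leftmost occurrence cannot lie in a skipped one, so
  the table is correct.

  \paragraph{Gaps and anchors}
  Compute $\Sync$ by Theorem~\ref{th:sss}, and list the anchors gap by gap. For each
  of the sets $\Sync$ and $\Anch$ and each interval $(t\tau\dd(t+1)\tau]$, store a
  bitmask of the elements in the interval and the number of elements before it. A
  table lookup then counts the elements up to any given position. These counts
  index the list of gaps and, once $V$ is known, the list of the anchors' indices
  in $V$.

  \paragraph{Sorting the anchors}
  For an anchor $a$, let $r(a)=s(a)+2\tau-1-a$, which is smaller than $n$, and put
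  \[
    g(a)=
    \begin{cases}
      0 & \text{if $a$ is not periodic,}\\
      r(a) & \text{if $a$ is periodic and }T[a+r(a)]\prec T[a+r(a)-p(a)],\\
      2n-r(a) & \text{otherwise.}
    \end{cases}
  \]
  The \emph{key} of $a$ consists of the string $T[a\dd a+3\tau-1)$, the integer
  $g(a)$, and the rank of $T[s(a)\dd n]$ among the suffixes starting in $\Sync$. A
  key has $\bigO(\log n)$ bits and is computed in $\bigO(1)$ time, so radix sort
  orders the keys in $\bigO(m)$ time. We claim that this orders the suffixes.

  Consider anchors $a\ne a'$. If the first components of their keys differ, these
  decide the order of the suffixes. Otherwise, the first components contain no
  $\hash$ and are equal windows, which leaves two cases.
  \begin{itemize}
  \item Neither anchor is periodic. Then $T[a\dd s(a)+2\tau)$ lies within the
    window, so consistency gives $T[a\dd s(a))=T[a'\dd s(a'))$. The third components
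    decide.
  \item Both anchors are periodic. By Lemma~\ref{lm:gap}, the two suffixes follow
    the same infinite periodic string for exactly $r(a)$ and $r(a')$ letters. Each
    then leaves it by a smaller or by a larger letter. Suffixes of the first kind
    precede those of the second kind. Leaving earlier makes a suffix of the first
    kind smaller and a suffix of the second kind larger. Thus, $g$ gives the
    correct order if $g(a)\ne g(a')$. If $g(a)=g(a')$, then $r(a)=r(a')$, so again
    $T[a\dd s(a))=T[a'\dd s(a'))$, and the third components decide.
  \end{itemize}

  \paragraph{The trie and the prefix range minimum structure}
  Theorem~\ref{th:sss} gives the longest common prefixes of the suffixes that are
  adjacent in $V$. From these, the compacted trie is built in $\bigO(m)$ time by
  inserting the leaves in order along the rightmost path. Each string $W[x]$ takes
  one table lookup. Finally, we apply Theorem~\ref{th:prmq}, which takes
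  $\bigO(m\sqrt{\log m})=\bigO(n/\sqrt{\log n})$ time and $\bigO(m)$ working space.
\end{proof}

Propositions~\ref{pr:query} and~\ref{pr:construction} together prove
Theorem~\ref{th:index}.

\section{Sublinear LZ77 Factorization}\label{sec:lz}

We return to an arbitrary text $T\in[0\dd\sigma)^n$ and write $N=n/\log_\sigma n$.
The following bound is well known (see~\cite{LZ76} for the overlapping variant). We
include a proof that covers both variants.

\begin{lemma}\label{lm:size}
  Both LZ77 factorizations of $T$ have $\bigO(N)$ phrases.
\end{lemma}
\begin{proof}
  Let $q=\lfloor\frac12\log_\sigma n\rfloor$. If $q=0$, then $n=\bigO(N)$, so assume
  $q\ge1$. At most $n/q$ phrases have length at least $q$, and fewer than $q$ phrases
  start after position $n-q+1$. Let $j$ be the start of any other phrase, and let
  $Q=T[j\dd j+q)$. The length $q$ is not feasible at $j$, so in either variant
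  $0\le j-\minocc(Q)<q$. There are at most $\sigma^q\le\sqrt n$ strings $Q$, and
  hence at most $q\sqrt n$ such phrases. The total is $\bigO(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  We proceed in two steps.
  \begin{enumerate}
  \item Let $\beta=\lceil\log\sigma\rceil$. Replace each letter of $T$ by $\dol$
    followed by the $\beta$ bits of the letter, and append $\hash$. The result
    $\widehat T$ is a text over $\{\texttt{0},\texttt{1},\dol,\hash\}$ of length
    $\widehat n=(\beta+1)n+1$, and $\widehat n/\log\widehat n=\Theta(N)$. Its packed
    representation is computed in $\bigO(N)$ time. If $\beta\le\frac12\log n$, one
    lookup translates $\lfloor\frac{\log n}{2\beta}\rfloor$ letters. Otherwise,
    $N=\Theta(n)$, and $\bigO(1)$ lookups translate one letter.

    The encoding of a nonempty string begins with $\dol$, so its occurrences in
    $\widehat T$ correspond exactly to the occurrences of that string in $T$. We
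    apply Theorem~\ref{th:index} to $\widehat T$ with $\epsilon=\frac14$, which
    takes $\bigO(N\sqrt{\log n})$ time and $\bigO(N)$ working space. As
    $\log\beta=\bigO(\log\log n)$, we can now compute $\minocc(T[j\dd j+L))$ in
    $\bigO(\log^{1/4}n+\log L)$ time.

  \item Compute the phrases from left to right. One query tests whether a length is
    feasible. In both variants, every positive length below a feasible one is also
    feasible. Doubling followed by binary search thus finds a phrase of length
    $\lambda$, together with its encoding, using $\bigO(\log(2\lambda))$ queries of
    length at most $2\lambda$. This takes $\bigO(\log^{1/4}n\cdot\log^2(2\lambda))$
    time.

    If $\lambda\le\log^2n$, this time is $\bigO(\sqrt{\log n})$. Otherwise,
    $\log^2(2\lambda)=\bigO(\sqrt\lambda)=\bigO(\lambda/\log n)$, and the time is
    $\bigO(\lambda/\sqrt{\log n})$. The phrase lengths sum to $n$, so by
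    Lemma~\ref{lm:size} all phrases together take
    $\bigO(N\sqrt{\log n}+n/\sqrt{\log n})$ time and occupy $\bigO(N)$ space.
  \end{enumerate}
  In total, we use $\bigO(N\sqrt{\log n})=\bigO((n\log\sigma)/\sqrt{\log n})$ time
  and $\bigO(n/\log_\sigma n)$ working space.
\end{proof}

\end{document}
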